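\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\T}{\mathcal{T}}
\newcommand{\bigOh}{\mathcal{O}}
\newcommand{\Expect}{\mathbb{E}}
\newcommand{\Var}{\mathbb{V}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\bfn}{\boldsymbol{n}}
\newcommand{\bfe}{\boldsymbol{e}}
\newcommand{\bfg}{\boldsymbol{g}}
\newcommand{\bfw}{\boldsymbol{w}}
\newcommand{\bfy}{\boldsymbol{y}}
\newcommand{\bfF}{\boldsymbol{F}}
\newcommand{\bfG}{\boldsymbol{G}}
\newcommand{\bfDelta}{\boldsymbol{\Delta}}
\newcommand{\bfeps}{\boldsymbol{\varepsilon}}
\newcommand{\bfones}{\boldsymbol{1}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\title[Output sum of transducers: A short proof]{Output sum of transducers: A short proof by rescaling}
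\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Heuberger, Kropf and Prodinger determined the expected value, the variance and
the limit law of the output sum of a transducer which reads the $q$-ary
expansion of a random point of $\{0,\ldots,N-1\}^d$. We give a short proof of
their theorem for every dimension, every number of final components and every
period. The digits of $N$ are never used. Instead, two elementary estimates
describe how the moment generating function changes when $N$ is multiplied by a
power of $q$ or by a factor close to $1$. They yield the periodic fluctuations
together with their H\"older continuity. The same argument covers all moments.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Averages of digital functions typically consist of a logarithmic main term and a
periodic fluctuation. The classical instance is Delange's formula~\cite{Delange}
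for the $q$-ary sum of digits; see~\cite{CHZ} for a survey. Heuberger, Kropf and
Prodinger~\cite{HKP} proved one theorem which contains many results of this kind.
It concerns the sum $\T(\bfn)$ of the outputs of a transducer reading the digits
of a uniformly random $\bfn\in\{0,\ldots,N-1\}^d$, and it provides
\begin{itemize}
\item the expected value, with a H\"older continuous periodic fluctuation and an
  error term governed by the non-dominant eigenvalues;
\item a corresponding result for the variance;
\item an approximation of the distribution by a mixture of Gaussian laws, with
  error $\bigOh(\log^{-1/2}N)$.
\end{itemize}

The proof in~\cite{HKP} solves a system of recursions indexed by the subsets of
$\{1,\ldots,d\}$. This expresses the fluctuations as series over the digits of a
real number. The series are then evaluated to find the main terms, and two
further arguments establish continuity and H\"older continuity, with special care
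for numbers having two expansions. For $d=1$, the expected value is also within
the scope of the theory of regular sequences, developed by Dumas~\cite{Dumas},
by Heuberger, Krenn and Prodinger~\cite{HKrP} and, with a simplified proof, by
Heuberger and Krenn~\cite{HK}. Dumas works with dilation equations. The other
two articles construct the fluctuations on a space of digit sequences and then
show that they descend to an interval. We know of no second proof of the
complete theorem.

The purpose of this note is to give such a proof, in which no recursion is solved
in terms of digits. We consider the vector of moment generating functions, with
one entry per starting state, and use two observations.
\begin{itemize}
\item Replacing $N$ by $qN$ appends a uniformly random digit. This multiplies the
  vector by the transition matrix, except for the contribution of the single
  point $\bfn=0$.
\item Increasing $N$ by a small proportion adds only a small proportion of new
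  points, so the vector changes little.
\end{itemize}
By the first observation, suitably normalized projections of the vector converge
along geometric progressions, and the limits are automatically periodic in
$\log_q N$. By the second, the limits are H\"older continuous. The dimension
enters only through the inequalities $1-x^d\le d(1-x)$ and $N^{-d}\le N^{-1}$.

Several ingredients are borrowed. Brillhart, Erd\H{o}s and Morton~\cite{BEM}
defined a fluctuation as a limit along geometric progressions in their study of
Rudin--Shapiro sums, and Hwang, Janson and Tsai~\cite{HJT} use such limits
systematically for divide-and-conquer recurrences. Perturbing the transition
matrix is Nagaev's method~\cite{Nagaev}. The plan of deducing everything from one
expansion of a generating function is that of~\cite{HKP}, whose Lemma~3.7 is the
counterpart of our Theorem~\ref{thm:mgf}. As in that article, the final passage to
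the limit law follows the proof of Hwang's Quasi-Power Theorem~\cite{Hwang}. Our
contribution is the direct derivation of the expansion, including the regularity
of its coefficients.

We use no result of~\cite{HKP}. Apart from basic complex analysis and
probability, we need the Perron--Frobenius theorem, the integral formula for a
spectral projection and Esseen's smoothing inequality, each stated where it is
applied. As a by-product, the fluctuation of the variance, shown to be continuous
in~\cite{HKP}, is H\"older continuous, too. We also make explicit a condition
$\xi\le1$ on the exponent in the error terms, without which the theorem is false
(Remark~\ref{rem:xi}). The further theorems of~\cite{HKP}, on Fourier
coefficients, non-differentiability and recursions, are not discussed here.

The statements are collected in Section~\ref{sec:results}.
Section~\ref{sec:proof-mgf} proves the expansion of the moment generating
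function, and Section~\ref{sec:proof-main} derives the main theorem from it.

\section{Results}\label{sec:results}

After fixing the terminology, we state the main theorem, define its constants and
formulate the expansion on which the proof rests.

\subsection{Notions}

Let $q\ge2$ and $d\ge1$ be integers. A complete, deterministic, subsequential
\emph{transducer} $\T$ has finitely many states, among them the initial
state~$1$. For each state $s$ and each digit $\bfeps\in\{0,\ldots,q-1\}^d$,
exactly one transition with input $\bfeps$ leaves $s$. Every transition carries a
real output, and every state carries a real final output. All states are assumed
to be accessible from state~$1$.

Given $\bfn\in\mathbb N_0^d$, start in $s$ and read the joint $q$-ary expansion of
$\bfn$, least significant digit first and without leading zeros. Let $\T_s(\bfn)$
be the sum of the outputs along this path plus the final output of its last state,
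and let $\T(\bfn)=\T_1(\bfn)$.

The \emph{final components} $C_1,\ldots,C_c$ are the strongly connected components
which no transition leaves. The \emph{period} $p_j$ of $C_j$ is the greatest
common divisor of its cycle lengths, and the \emph{final period} $p$ is the least
common multiple of $p_1,\ldots,p_c$.

Probabilities refer to the uniform distribution of $\bfn$ on
$\Omega_N=\{0,\ldots,N-1\}^d$, and we abbreviate
\[
  L=\log_q N.
\]
The normal distribution function with mean $\mu$ and variance $\sigma^2>0$ is
written $\Phi_{\mu,\sigma^2}$. Implied constants may depend on $\T$, on the
exponent $\xi$ below and on the order of a derivative, but on nothing else.

\subsection{Moments and Limiting Distribution}

The following is \cite[Theorem~1]{HKP}, supplemented by
\eqref{eq:modulus}. The constants $\lambda_j$, $a_j$, $b_j$, $e_\T$, $v_\T$ and
$\xi$ are defined in Section~\ref{sec:constants}.

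\begin{theorem}\label{thm:main}
There are $p$-periodic functions $\Psi_1,\Psi_2\colon\mathbb R\to\mathbb R$ with
\begin{equation}\label{eq:modulus}
  \Psi_k(u+h)-\Psi_k(u)=\bigOh\bigl(h\log^k(1/h)\bigr)
  \qquad(u\in\mathbb R,\ h\to0^+),
\end{equation}
hence H\"older continuous of every order less than $1$, such that the following
assertions hold for $N\to\infty$.
\begin{enumerate}
\item\label{it:mean}
  $\Expect(\T(\bfn))=e_\T L+\Psi_1(L)+\bigOh(N^{-\xi}\log N)$.
\item\label{it:var} If $a_1=\cdots=a_c$, then
  \[
    \Var(\T(\bfn))=v_\T L-\Psi_1^2(L)+\Psi_2(L)+\bigOh(N^{-\xi}\log^2N).
  \]
  In all other cases, $\Var(\T(\bfn))=\Theta(\log^2N)$.
\item\label{it:mixture} If every $b_j$ is positive, then, uniformly in
  $x\in\mathbb R$,
  \[
    \Prob\Bigl(\frac{\T(\bfn)}{\sqrt L}\le x\Bigr)
    =\sum_{j=1}^c\lambda_j\Phi_{a_j\sqrt L,\,b_j}(x)+\bigOh(L^{-1/2}).
  \]
\item\label{it:centered} If $a_1=\cdots=a_c$, then
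  $(\T(\bfn)-\Expect(\T(\bfn)))/\sqrt L$ converges in distribution to the mixture,
  with weights $\lambda_j$, of the centered, possibly degenerate, normal laws with
  variances $b_j$. If in addition every $b_j$ is positive, then, uniformly in
  $x\in\mathbb R$,
  \[
    \Prob\Bigl(\frac{\T(\bfn)-\Expect(\T(\bfn))}{\sqrt L}\le x\Bigr)
    =\sum_{j=1}^c\lambda_j\Phi_{0,b_j}(x)+\bigOh(L^{-1/2}).
  \]
\item\label{it:normal} For $c=1$ and $v_\T\ne0$, the output sum is asymptotically
  normal.
\end{enumerate}
\end{theorem}

The proof is in Section~\ref{sec:proof-main}.

\subsection{The Transition Matrix and the Constants}\label{sec:constants}

For $z\in\mathbb C$, define the matrix $P(z)$ by
\[
  P(z)_{s,s'}=q^{-d}\sum e^{z\delta},
\]
where the sum runs over the transitions from $s$ to $s'$ and $\delta$ is the
output of the transition. Then $P(0)$ is the stochastic matrix of the random walk
driven by independent uniform digits. Let $\lambda_j$ be the probability that this
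walk, started in state~$1$, enters $C_j$. We have $\sum_j\lambda_j=1$, and
$\lambda_j>0$ by accessibility.

Let $P_j(z)$ be the diagonal block of $P(z)$ belonging to $C_j$. As $P_j(0)$ is
stochastic and irreducible, $1$ is a simple eigenvalue of it. For small $z$, it
therefore continues to an eigenvalue $e^{\gamma_j(z)}$ of $P_j(z)$, with
$\gamma_j$ analytic, $\gamma_j(0)=0$ and $\gamma_j(z)$ real for real $z$. Put
\[
  a_j=\gamma_j'(0),\qquad b_j=\gamma_j''(0),\qquad
  e_\T=\sum_{j=1}^c\lambda_ja_j,\qquad v_\T=\sum_{j=1}^c\lambda_jb_j.
\]
For real $t$, the row sum norm of $P_j(it)$ is at most $1$. Thus
$\Re\gamma_j(it)\le0$, which gives $b_j\ge0$. Finally, $\xi\in(0,1]$ is any number
such that each eigenvalue of $P(0)$ has modulus $1$ or modulus less than
$q^{-\xi}$.

These are the constants of \cite[Section~2.3]{HKP}. Indeed, the matrix and the
eigenvalues used there are $M(t)=q^dP(it)$ and $\mu_j(t)=q^de^{\gamma_j(it)}$. The
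weights are defined there as the masses on the $C_j$ of the projection of the
initial distribution to the left eigenspace of $P(0)$ for the eigenvalue $1$. This
projection is the Ces\`aro limit of the distributions of the walk, so the masses
are our $\lambda_j$.

\begin{remark}\label{rem:xi}
The condition $\xi\le1$ is not printed in~\cite{HKP}, but it cannot be omitted.
The two-state binary transducer of \cite[Remark~2.1]{HKP} computes
$\T(n)=(-1)^n$. Here $p=1$, $e_\T=0$, and $P(0)$ has the eigenvalues $0$ and $1$, so
the spectral condition holds for every $\xi>0$. The expected value is $0$ for even
$N$ and $1/N$ for odd $N$. Passing along $2^mN$ with $m\to\infty$ shows that
$\Psi_1(\log_2N)=0$ for all $N$. So the error in assertion~(\ref{it:mean}) equals
$1/N$ for odd $N$, which rules out $\xi>1$.
\end{remark}

\subsection{Moment Generating Function}

All assertions of Theorem~\ref{thm:main} follow from one expansion.

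\begin{theorem}\label{thm:mgf}
There are constants $K,r>0$ with $Kr\le\xi/2$ and bounded functions $\psi_j(u,z)$
of $u\in\mathbb R$ and $|z|<r$ such that
\begin{equation}\label{eq:mgf}
  \Expect\bigl(e^{z\T(\bfn)}\bigr)=\sum_{j=1}^ce^{L\gamma_j(z)}\psi_j(L,z)+R_N(z),
  \qquad R_N(z)=\bigOh(N^{K|z|-\xi}).
\end{equation}
The $\psi_j$ are $p$-periodic in $u$, analytic in $z$ and real for real $z$. They
satisfy $\psi_j(u,0)=\lambda_j$ and
\begin{equation}\label{eq:psi-hoelder}
  \psi_j(u+h,z)-\psi_j(u,z)=\bigOh(h^{1-K|z|})\qquad(0<h\le1).
\end{equation}
\end{theorem}

\section{Moment Generating Function --- Proof of Theorem~\ref{thm:mgf}}
\label{sec:proof-mgf}

Section~\ref{sec:rescaling} makes the two observations of the introduction
precise. Section~\ref{sec:eigenvectors} provides the eigenvectors to which they are
applied in Section~\ref{sec:fluctuations}. Throughout, $z$ lies in a disc $|z|<r$
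whose radius we decrease finitely often. All estimates are uniform in $z$, and we
usually suppress this argument. We write $\bfe_1$ for the indicator vector of
state~$1$ and $\bfones$ for the all-ones vector.

\subsection{Rescaling}\label{sec:rescaling}

Let $\bfg(\bfn)$ be the column vector with entries $e^{z\T_s(\bfn)}$, and let
$\bfG_N$ be its average over $\Omega_N$. For real $u\ge0$, put
\[
  \bfF(u)=\bfG_{\floor{q^u}},\qquad\text{so that}\qquad
  \Expect\bigl(e^{z\T(\bfn)}\bigr)=\bfe_1^\top\bfF(L).
\]
A point of $\Omega_N$ has at most $L+1$ digits, and $\gamma_j(z)=\bigOh(|z|)$. We
can therefore fix $\kappa>0$ such that, with $\eta=\kappa|z|$,
\begin{equation}\label{eq:trivial}
  \bfg(\bfn)=\bigOh(N^\eta)\quad(\bfn\in\Omega_N),\qquad
  |e^{\pm u\gamma_j}|\le q^{\eta u}\quad(u\ge0).
\end{equation}
In particular, $\bfF(u)=\bigOh(q^{\eta u})$. We set $K=3\kappa$ and take $r$ so
small that $Kr\le\xi/2$.

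\begin{lemma}\label{lem:rescaling}
For $u\ge0$ and $0\le h\le1$, we have
\begin{align}
  \bfF(u+p)-P^p\bfF(u)&=\bigOh(q^{(\eta-1)u}),\label{eq:scale}\\
  \bfF(u+h)-\bfF(u)&=\bigOh\bigl((h+q^{-u})q^{\eta u}\bigr).\label{eq:shift}
\end{align}
\end{lemma}

\begin{proof}
For $\bfn\ne0$, reading $q\bfn+\bfeps$ means reading $\bfeps$ and then $\bfn$. So the
average of $\bfg(q\bfn+\bfeps)$ over all digits $\bfeps$ is $P\bfg(\bfn)$. By
iteration, the average of $\bfg$ over the cube $q^p\bfn+\Omega_{q^p}$ is
$P^p\bfg(\bfn)$. For $\bfn\in\Omega_N$, these cubes partition $\Omega_{q^pN}$, and
only the one with $\bfn=0$ is exceptional. Hence
\begin{equation}\label{eq:scale-int}
  \bfG_{q^pN}-P^p\bfG_N=N^{-d}(\bfG_{q^p}-P^p\bfG_1)=\bigOh(N^{-1}).
\end{equation}
For $N\le N'$, the points outside $\Omega_N$ form a proportion
$1-(N/N')^d\le d(1-N/N')$ of $\Omega_{N'}$. Thus \eqref{eq:trivial} gives
\begin{equation}\label{eq:shift-int}
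  \bfG_{N'}-\bfG_N=\bigOh\bigl((1-N/N')\,(N')^\eta\bigr).
\end{equation}

Now let $N=\floor{q^u}$. For $N'=\floor{q^{u+h}}$, we have
$1-N/N'\le h\log q+q^{-u}$, so \eqref{eq:shift-int} yields \eqref{eq:shift}. For
$N'=\floor{q^{u+p}}$, we have $0\le1-q^pN/N'\le q^{-u}$. So
\eqref{eq:shift-int} for the pair $q^pN\le N'$ and \eqref{eq:scale-int} yield
\eqref{eq:scale}.
\end{proof}

\subsection{Eigenvectors of the Transition Matrix}\label{sec:eigenvectors}

We recall two facts from linear algebra. By the Perron--Frobenius theorem
\cite[Chapter~1]{Seneta}, the eigenvalues of modulus $1$ of $P_j(0)$ are the
$p_j$-th roots of unity, and they are simple. Moreover, $C_j$ splits into classes
$D_k$, indexed by $k$ modulo $p_j$, such that all transitions from $D_k$ lead to
$D_{k+1}$. Secondly, if a matrix $A$ has no eigenvalue on the circle
$|\zeta|=\theta$, then
\begin{equation}\label{eq:riesz}
  \frac1{2\pi i}\oint_{|\zeta|=\theta}\zeta^m(\zeta I-A)^{-1}\,d\zeta
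  =\Pi A^m=A^m\Pi\qquad(m\ge0),
\end{equation}
where $\Pi$ is a projection whose rank is the number of eigenvalues inside the
circle, counted with multiplicity \cite[Chapter~I, \S5]{Kato}.

\begin{lemma}\label{lem:splitting}
There are a positive $\theta<q^{-\xi}$ and row vectors $\bfw_0,\ldots,\bfw_c$,
bounded and analytic in $z$ and real for real $z$, such that
$\bfe_1^\top=\bfw_0+\cdots+\bfw_c$,
\[
  \bfw_0P^m=\bigOh(\theta^m)\quad(m\ge0),
\]
and, for $1\le j\le c$,
\[
  \bfw_jP^p=e^{p\gamma_j}\bfw_j,\qquad \bfw_j(0)\bfones=\lambda_j.
\]
\end{lemma}

\begin{proof}
The matrix $P(0)$ is block triangular. Its diagonal blocks are the $P_j(0)$ and the
block of the remaining states. The powers of the latter tend to $0$, because the
walk almost surely enters a final component. So $P(0)$ has exactly
$\nu=p_1+\cdots+p_c$ eigenvalues of modulus $1$. Choose a positive $\theta<q^{-\xi}$
exceeding the moduli of all its other eigenvalues.

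For small $z$, we have $|e^{\gamma_j}|>\theta$, and $P$ has $\nu$ eigenvalues outside
the circle $|\zeta|=\theta$ and none on it. By \eqref{eq:riesz} with $A=P$, the
projection $\Pi$ is analytic in $z$ and real for real $z$, and
$\Pi P^m=\bigOh(\theta^m)$. The space $V$ of row vectors $\bfy$ with $\bfy\Pi=0$ has
dimension $\nu$.

We exhibit a basis of $V$. Take a left eigenvector of $P_j$ for $e^{\gamma_j}$, and
let $\bfy_k$ be its restriction to the class $D_k$, extended by zero to all other
states of $\T$. As all transitions from $D_k$ lead to $D_{k+1}$, we have
$\bfy_kP=e^{\gamma_j}\bfy_{k+1}$. Hence no $\bfy_k$ vanishes, and
$\bfy_kP^p=e^{p\gamma_j}\bfy_k$. Letting $m\to\infty$ in
$\bfy_k\Pi=e^{-pm\gamma_j}\bfy_kP^{pm}\Pi$ shows that $\bfy_k\in V$. All final
components together supply $\nu$ such vectors. Their supports are disjoint, so they
form a basis of $V$.

Put $\bfw_0=\bfe_1^\top\Pi$, and let $\bfw_j$ be the restriction of
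$\bfe_1^\top-\bfw_0\in V$ to $C_j$, extended by zero. Expanding in our basis shows
that $\bfe_1^\top-\bfw_0=\bfw_1+\cdots+\bfw_c$ and
$\bfw_jP^p=e^{p\gamma_j}\bfw_j$. At $z=0$, it follows that
$\bfe_1^\top P(0)^{pm}\to\bfw_1(0)+\cdots+\bfw_c(0)$. Summing the coordinates in
$C_j$ gives $\lambda_j=\bfw_j(0)\bfones$.
\end{proof}

\subsection{Periodic Fluctuations}\label{sec:fluctuations}

We now combine the two lemmas.

\begin{proof}[Proof of Theorem~\ref{thm:mgf}]
For $1\le j\le c$, let $f_j(u)=e^{-u\gamma_j}\bfw_j\bfF(u)$. Since
$\bfw_jP^p=e^{p\gamma_j}\bfw_j$ and $e^{-h\gamma_j}=1+\bigOh(h)$,
Lemma~\ref{lem:rescaling} and \eqref{eq:trivial} give
\begin{align}
  f_j(u+p)-f_j(u)&=\bigOh(q^{(2\eta-1)u}),\label{eq:f-scale}\\
  f_j(u+h)-f_j(u)&=\bigOh\bigl((h+q^{-u})q^{2\eta u}\bigr).\label{eq:f-shift}
\end{align}
As $2\eta\le1/2$, summing \eqref{eq:f-scale} over $u,u+p,u+2p,\ldots$ shows that
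\[
  \psi_j(u,z)=\lim_{m\to\infty}f_j(u+pm)
\]
exists for every real $u$, uniformly in $z$, and that
\begin{equation}\label{eq:f-psi}
  \psi_j(u,z)=f_j(u)+\bigOh(q^{(2\eta-1)u})\qquad(u\ge0).
\end{equation}
The limit is $p$-periodic in $u$, analytic in $z$ and real for real $z$. It is
bounded, by \eqref{eq:f-psi} for $0\le u\le p$. At $z=0$, we have $\bfF(u)=\bfones$
and therefore $\psi_j(u,0)=\lambda_j$.

By \eqref{eq:f-shift} and \eqref{eq:f-psi},
\[
  \psi_j(u+h,z)-\psi_j(u,z)=\bigOh\bigl((h+q^{-u})q^{2\eta u}\bigr)\qquad(u\ge0).
\]
The left-hand side is $p$-periodic in $u$, so we may assume that
$1/h\le q^u<q^p/h$. The bound then becomes $\bigOh(h^{1-2\eta})$, which proves
\eqref{eq:psi-hoelder}.

It remains to estimate the contribution of $\bfw_0$. Let
$\bfDelta(u)=\bfF(u)-P^p\bfF(u-p)$ for $u\ge p$ and $\bfDelta(u)=\bfF(u)$ for
$0\le u<p$. By \eqref{eq:scale} and $\xi\le1$, we have
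$\bfDelta(u)=\bigOh(q^{\eta u-\xi u})$. Telescoping and $\theta q^\xi<1$ give
\begin{align*}
  \bfw_0\bfF(u)&=\sum_{0\le m\le u/p}\bfw_0P^{pm}\bfDelta(u-pm)\\
  &=\bigOh\Bigl(q^{(\eta-\xi)u}\sum_{m\ge0}(\theta q^\xi)^{pm}\Bigr)
  =\bigOh(q^{(\eta-\xi)u}).
\end{align*}
Together with \eqref{eq:f-psi} and \eqref{eq:trivial}, this yields
\[
  \bfe_1^\top\bfF(u)=\bfw_0\bfF(u)+\sum_{j=1}^ce^{u\gamma_j}f_j(u)
  =\sum_{j=1}^ce^{u\gamma_j}\psi_j(u,z)+\bigOh(q^{(3\eta-\xi)u}).
\]
For $u=L$, this is \eqref{eq:mgf}.
\end{proof}

\section{Asymptotic Distribution --- Proof of Theorem~\ref{thm:main}}
\label{sec:proof-main}

We differentiate \eqref{eq:mgf} at $z=0$ to obtain the moments, and we evaluate it
on the imaginary axis to obtain the limit laws. Note that $R_N$ is analytic, being
a difference of analytic functions.

\subsection{Moments}

Let $\psi_{jk}(u)$ be the $k$-th derivative of $\psi_j(u,z)$ with respect to $z$ at
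$z=0$. It is real, bounded and $p$-periodic. Apply Cauchy's estimate to $R_N$ on
the circle $|z|=1/\log N$, and to \eqref{eq:psi-hoelder} on the circle
$|z|=1/\log(1/h)$. On these circles, the factors $N^{K|z|}$ and $h^{-K|z|}$ equal
$e^K$. For large $N$ and small $h$, we obtain
\begin{equation}\label{eq:cauchy}
\begin{aligned}
  R_N^{(k)}(0)&=\bigOh(N^{-\xi}\log^kN),\\
  \psi_{jk}(u+h)-\psi_{jk}(u)&=\bigOh\bigl(h\log^k(1/h)\bigr).
\end{aligned}
\end{equation}
Thus $\Psi_k=\sum_j\psi_{jk}$ satisfies \eqref{eq:modulus}. The first two
derivatives of \eqref{eq:mgf} at $z=0$ are
\begin{align*}
  \Expect(\T(\bfn))&=e_\T L+\Psi_1(L)+\bigOh(N^{-\xi}\log N),\\
  \Expect(\T(\bfn)^2)&=L^2\sum_{j=1}^c\lambda_ja_j^2+v_\T L
     +2L\sum_{j=1}^ca_j\psi_{j1}(L)\\
     &\qquad+\Psi_2(L)+\bigOh(N^{-\xi}\log^2N).
\end{align*}
The first formula is assertion~(\ref{it:mean}). Subtracting its square from the
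second gives
\begin{align*}
  \Var(\T(\bfn))&=L^2\sum_{j=1}^c\lambda_j(a_j-e_\T)^2
     +2L\sum_{j=1}^c(a_j-e_\T)\psi_{j1}(L)\\
  &\qquad+v_\T L-\Psi_1^2(L)+\Psi_2(L)+\bigOh(N^{-\xi}\log^2N).
\end{align*}
If the $a_j$ coincide, they equal $e_\T$ and both sums vanish. Otherwise, the first
sum is positive because all $\lambda_j$ are. This proves assertion~(\ref{it:var}).

\begin{remark}
By \eqref{eq:cauchy} and $k$-fold differentiation of \eqref{eq:mgf}, every moment
$\Expect(\T(\bfn)^k)$ is a polynomial in $L$ of degree at most $k$ whose coefficients
are $p$-periodic, H\"older continuous functions of $L$, up to an error
$\bigOh(N^{-\xi}\log^kN)$.
\end{remark}

\subsection{Limiting Distribution}

We use Esseen's smoothing inequality \cite[Theorem~IX.5]{FS}. It states that if
$H_1$ and $H_2$ are distribution functions with characteristic functions
$\varphi_1$ and $\varphi_2$, and $H_2$ has a bounded derivative, then
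\begin{equation}\label{eq:esseen}
  \sup|H_1-H_2|\le
  C\int_{-T}^T\Bigl|\frac{\varphi_1(t)-\varphi_2(t)}{t}\Bigr|\,dt
  +\frac{C\sup|H_2'|}{T}
\end{equation}
for all $T>0$, with an absolute constant $C$.

In \eqref{eq:mgf}, we have $R_N(0)=1-\sum_j\lambda_j=0$ and
$R_N(z)=\bigOh(N^{-\xi/2})$. Schwarz's lemma gives $R_N(z)=\bigOh(|z|N^{-\xi/2})$ and,
likewise, $\psi_j(L,z)=\lambda_j+\bigOh(|z|)$. Substituting $z=it/\sqrt L$ and
expanding $\gamma_j$, we see that $\T(\bfn)/\sqrt L$ has the characteristic function
\begin{multline}\label{eq:charfun}
  \varphi_1(t)=\sum_{j=1}^c
  \exp\Bigl(ia_j\sqrt L\,t-\frac{b_jt^2}2+\bigOh\Bigl(\frac{|t|^3}{\sqrt L}\Bigr)\Bigr)
  \Bigl(\lambda_j+\bigOh\Bigl(\frac{|t|}{\sqrt L}\Bigr)\Bigr)\\
  +\bigOh(|t|N^{-\xi/2})
\end{multline}
for $|t|<r\sqrt L$.

Suppose that $b=\min_jb_j$ is positive. The mixture
$H_2=\sum_j\lambda_j\Phi_{a_j\sqrt L,\,b_j}$ has density at most $(2\pi b)^{-1/2}$ and
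characteristic function
$\varphi_2(t)=\sum_j\lambda_j\exp(ia_j\sqrt L\,t-b_jt^2/2)$. Let $T=r_0\sqrt L$, where
the constant $r_0\in(0,r)$ is so small that the error terms in the exponents of
\eqref{eq:charfun} have modulus at most $bt^2/4$ for $|t|\le T$. In this range,
$|e^w-1|\le|w|e^{|w|}$ gives
\[
  \frac{\varphi_1(t)-\varphi_2(t)}{t}
  =\bigOh\Bigl(\frac{1+t^2}{\sqrt L}\,e^{-bt^2/4}+N^{-\xi/2}\Bigr).
\]
So the right-hand side of \eqref{eq:esseen} is $\bigOh(L^{-1/2})$, which is
assertion~(\ref{it:mixture}).

Finally, suppose that all $a_j$ equal $e_\T$, and allow $b_j=0$. By
assertion~(\ref{it:mean}), the centering constant $m_N=\Expect(\T(\bfn))/\sqrt L$
equals $e_\T\sqrt L+\bigOh(L^{-1/2})$. For fixed $t$, \eqref{eq:charfun} therefore
shows that
\[
  e^{-itm_N}\varphi_1(t)\longrightarrow\sum_{j=1}^c\lambda_je^{-b_jt^2/2},
\]
and L\'evy's continuity theorem gives the convergence in
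assertion~(\ref{it:centered}). If all $b_j$ are positive, the rate follows from
assertion~(\ref{it:mixture}) at the point $x+m_N$, because the $\Phi_{0,b_j}$ are
Lipschitz continuous. Assertion~(\ref{it:normal}) is the case $c=1$, in which
$b_1=v_\T>0$ and $\Var(\T(\bfn))\sim v_\T L$. \qed

\end{document}
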